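\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\eu}{eu}
\begin{document}
\title{Closures of $K$-orbits in the flag variety for arbitrary real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every symmetric pair $(G,K)$ we show that a $K$-orbit closure in the flag variety is rationally smooth if and only if it satisfies a degree condition at the fixed points of a maximal torus of $K$, or equivalently if and only if an explicit polynomial is palindromic. In particular, Springer's necessary condition is sufficient whenever $K$ and $G$ have the same rank. We show that smoothness is then decided in rank two, and we determine the real groups for which it is equivalent to rational smoothness. In the simply laced equal rank case the orbits with rationally smooth closure are exactly the derived functor orbits.
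\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex reductive group, $\theta$ an involution of $G$, and $K$ the identity component of $G^\theta$. The singularities of the closures of the $K$-orbits in the flag variety govern the characters of the corresponding real group \cite{LV}. If this real group is complex, they are the singularities of Schubert varieties, and two general theorems are available. Carrell and Peterson proved that a Schubert variety is rationally smooth exactly when its Bruhat graph is regular, or when its Poincar\'e polynomial is palindromic \cite{C}. Peterson proved that in simply laced type it is then smooth \cite{CK}.

For other real groups, Springer \cite{Sp} and Brion \cite{Br99} found necessary conditions for rational smoothness. McGovern \cite{M09} showed that for $U(p,q)$ Springer's condition is sufficient, and that the orbits satisfying it are derived functor orbits and so have smooth closure. Other classical groups have since been treated one family at a time by pattern avoidance \cite{MT,M11,M20}; see \cite{M22} for a survey. McGovern and Trapa remark in \cite{MT} that Springer's condition looks weak, although it suffices in every case that they consider. Hultman \cite{H} extended the Carrell-Peterson theorem under a hypothesis which, apart from compact and complex groups, admits the types $AII$, $DII$, and $EIV$.

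In this paper we treat all real groups at once. Theorem 1 is a Carrell-Peterson criterion with no hypothesis on $\theta$. If $K$ and $G$ have the same rank, it says that Springer's condition at the closed orbits is sufficient. Theorem 2 says that a rationally smooth orbit closure is smooth as soon as its pieces of rank two are smooth; as a corollary we list the simple real groups for which the two notions agree. Theorem 3 extends McGovern's classification to every simply laced group of equal rank, including those of types $E_6$, $E_7$, and $E_8$.

The arguments of Carrell, Peterson, and Hultman descend through the orbits and use a torus fixed point in each of them. In general most orbits contain no fixed point of a maximal torus of $K$, so we argue globally. The degree condition produces an idempotent endomorphism of equivariant intersection cohomology, and a theorem of Bezrukavnikov-Vilonen \cite{BV} and Larson-Romanov \cite{LR} forces it to be the identity. The use of equivariant multiplicities to detect smoothness and rational smoothness goes back to Kumar, Arabia, and Brion \cite{Ku,A,Br97}. For moment graphs of Coxeter groups, a related link between self-duality and stalks of rank one is due to Fiebig \cite{F}.

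\section{Preliminaries}
The $K$-orbits in the flag variety $X$ depend only on the derived algebra of $\fg$ and its involution, so we take $G$ semisimple and simply connected. We allow $\theta=1$. Write $\fg={\mathfrak k}\oplus{\mathfrak p}$ for the eigenspace decomposition, $\fg_\R$ for the corresponding real form, and $d_K$ for the dimension of the flag variety of $K$. Throughout, $Y$ denotes a nonempty closed $K$-stable subset of $X$ whose irreducible components all have dimension $d$. We allow $Y$ to be reducible, so as to cover orbit closures of disconnected symmetric subgroups as well. Fixed point sets carry their reduced structure, and cohomology has rational coefficients.

We first recall some standard facts about orbits \cite{LV,RS}. Let $z$ lie in an orbit $\cO$. The Borel subgroup $B_z$ contains a $\theta$-stable maximal torus $T_z$, and the stabilizer $K_z$ is the semidirect product of $K\cap T_z$ and a connected unipotent group. The identity component $S_z$ of $T_z^\theta$ is thus a maximal torus of $K_z$. The component group of $K_z$ is an elementary abelian $2$-group, so every $K$-equivariant local system on $\cO$ is a sum of self-dual ones of rank one. Using $(B_z,T_z)$ we transport $\theta$ to an involution $\theta_\cO$ of the abstract root system. We set $r(z)=r(\cO)=\dim S_z$; this is the multiplicity of the eigenvalue $1$ of $\theta_\cO$. A root $\alpha$ is {\sl imaginary} if $\theta_\cO\alpha=\alpha$, {\sl real} if $\theta_\cO\alpha=-\alpha$, and {\sl complex} otherwise. An imaginary root is {\sl compact} or {\sl noncompact} according as its root space lies in $\mathfrak k$ or $\mathfrak p$.

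For a simple root $\alpha$ let $\pi_\alpha$ be the corresponding ${\mathbb P}^1$-fibration of $X$, and let $\cO'$ be the dense orbit in $\pi_\alpha^{-1}\pi_\alpha(\cO)$. Then $r(\cO)\ge r(\cO')$, and the following hold.
\begin{itemize}
\item If $\alpha$ is complex and $\theta_\cO\alpha>0$, then $\dim\cO'=\dim\cO+1$, $\theta_{\cO'}=s_\alpha\theta_\cO s_\alpha$, and $\pi_\alpha^{-1}\pi_\alpha(\cO)=\cO\cup\cO'$. We call this step a {\sl complex ascent}.
\item If $\alpha$ is noncompact imaginary, then $\dim\cO'=\dim\cO+1$ and $\theta_{\cO'}=s_\alpha\theta_\cO$.
\item In all other cases $\cO'=\cO$. If $\alpha$ is real, then $\overline\cO$ contains an orbit of codimension one on which $r$ takes the value $r(\cO)+1$.
\end{itemize}
The closed orbits are the orbits of $\theta$-stable Borel subgroups; they are flag varieties of $K$. Every orbit is reached from a closed one by steps $\cO\mapsto\cO'$. A {\sl derived functor orbit} is the dense orbit in the preimage in $X$ of the $K$-orbit of a $\theta$-stable parabolic subgroup. The latter orbit is closed in its partial flag variety, so derived functor orbits have smooth closure.

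We will need transverse slices, as in \cite{MS}. The conormal space to $\cO$ at $z$ is ${\mathfrak p}\cap{\mathfrak n}_z\subset{\mathfrak n}_z\cap\theta{\mathfrak n}_z$, where ${\mathfrak n}_z$ is the nilradical of the Lie algebra of $B_z$. If $\lambda$ is the sum of the positive coroots, the cocharacter $\lambda+\theta\lambda$ of $S_z$ therefore has only positive weights on this space. Identify the big cell centered at $z$ equivariantly with the tangent space of $X$ at $z$. Let $V_z$ be the tangent space of $\cO$, choose an $S_z$-stable complement $N_z$ to it, and put $Y_z=Y\cap N_z$ for $z\in Y$. Then $z$ is an {\sl attractive} fixed point of $Y_z$, meaning that a cocharacter of $S_z$ contracts $Y_z$ to $z$. Exponentiating an $S_z$-stable complement to ${\mathfrak k}_z$ in $\mathfrak k$, we see that near $z$ the variety $Y$ is analytically and equivariantly isomorphic to $V_z\times Y_z$.

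Now fix a maximal torus $S$ of $K$. Its centralizer $T$ is a maximal torus of $G$, and $X^S=X^T$ is finite. The centralizer $L$ of a subtorus $S_1\subset S$ is a Levi factor of a $\theta$-stable parabolic subgroup; we call it a {\sl $\theta$-stable Levi factor}. Each component of $X^{S_1}$ is a flag variety of $L$, and $Y^{S_1}$ is stable under the connected symmetric subgroup $K\cap L$ of $L$. In sums and products, $S'$ will always run over the subtori of codimension one in $S$. We use two results from \cite[\S1]{Br99}, valid for any $S$-variety $V$.
\begin{itemize}
\item[(B1)] If $V$ is rationally smooth, then for any subtorus $S_1$ the connected components of $V^{S_1}$ are rationally smooth, and in particular irreducible.
\item[(B2)] If $x$ is an attractive fixed point of $V$, then $\dim_xV\le\sum_{S'}\dim_xV^{S'}$.
\end{itemize}

The sets $Y^{S'}$ are easy to list. The rank of $K$ is the number of $\theta$-orbits on the simple roots of a $\theta$-stable Borel subgroup. Hence the derived algebra of the centralizer of $S'$, if nonzero, corresponds to one of
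$${\mathfrak{su}}(2),\qquad{\mathfrak{sl}}(2,\R),\qquad{\mathfrak{sl}}(2,\C),\qquad{\mathfrak{sl}}(3,\R).$$
In the first case there is no proper orbit closure. In the second the proper orbit closures are two points of ${\mathbb P}^1$, and in the third the only one is the diagonal of ${\mathbb P}^1\times{\mathbb P}^1$. In the fourth they are two divisors $D_1,D_2\cong{\mathbb P}^1\times{\mathbb P}^1$ and the curve $D_1\cap D_2\cong{\mathbb P}^1$. Here $D_1$ consists of the flags in ${\mathbb P}^2$ whose point lies on a fixed conic, and $D_2$ of those whose line is tangent to it. Thus every connected component of $Y^{S'}$ is smooth unless it is $D_1\cup D_2$, whose tangent spaces along $D_1\cap D_2$ have dimension three.

We define the {\sl degree} of $Y$ at $x\in Y^S$ to be
$$\deg_Y(x)=\sum_{S'}\dim T_x(Y^{S'}).$$
By the above list it can be read off from the set of orbits contained in $Y$. Suppose that $K$ has the same rank as $G$, so that $S=T$. Then every $x\in Y^S$ lies in a closed orbit. Each noncompact positive root $\alpha$ at $x$ gives a $T$-stable curve through $x$, whose general point lies in an orbit $\cO_{x,\alpha}$ with involution $s_\alpha$, and
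$$\deg_Y(x)=d_K+\#\{\alpha>0\mbox{ noncompact}:\cO_{x,\alpha}\subset Y\}.$$
In this case the equations $\deg_Y(x)=d$ are Springer's necessary condition, as used in \cite{M09}. In the settings of \cite{C} and \cite{H}, the number $\deg_Y(x)-d_K$ is the degree of a vertex in the Bruhat graph.

We also put $k(\cO)=\dim S-r(\cO)$ and
$$P_Y(q)=\sum_{\cO\subset Y}q^{\dim\cO-d_K-k(\cO)}(q-1)^{k(\cO)}.$$
For a complex group this is the Poincar\'e polynomial of the corresponding Schubert variety. For $U(p,q)$, the integer $k(\cO)$ counts the pairs of equal numbers in the clan of $\cO$; for instance, the clan $(1,+,-,1)$ gives $1+q+2q^2+q^3$.

Finally we recall what we need about equivariant cohomology. Let $R=H_S^*({\rm pt})$ be the symmetric algebra over $\Q$ on the characters of $S$, let $F$ be its fraction field, and let $A=H^*_S(X)$. The localization theorem says that the maps $H_S^*(Y)\to H^*_S(Y^{S_1})$ and $H_*^S(Y^{S_1})\to H_*^S(Y)$ become isomorphisms once the characters nontrivial on $S_1$ are inverted. In particular $[Y]=\sum_{x\in Y^S}e_x(Y)[x]$, where the {\sl equivariant multiplicity} $e_x(Y)\in F$ is a homogeneous rational function of degree $-d$. Write $\eu(V)$ for the product of the weights of a representation $V$. At a smooth point $e_x(Y)=1/\eu(T_xY)$, and in general $e_x(Y)=e_x(Y_x)/\eu(V_x)$. This is nonzero, since the multiplicities of the components of $Y_x$ all take nonzero values of the same sign on a contracting cocharacter \cite[\S4]{Br97}.

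Let $\cI$ be the direct sum of the intersection complexes of the components of $Y$, normalized to be the constant sheaf in degree $0$ on the smooth locus. Then $Y$ is rationally smooth if and only if the natural map $\iota:\Q_Y\to\cI$ is an isomorphism. The cohomology sheaves of $\cI$ vanish in odd degrees \cite[1.12]{LV}. Put $M=H_S^*(Y,\cI)$, and write $\Hom^*_S$ for graded morphisms in the $S$-equivariant derived category.

\begin{lemma}
The $R$-module $M$ is free of finite rank, and the natural map $\Hom_S^*(\cI,\cI)\to\End_A(M)$ is bijective.
\end{lemma}

\begin{proof}
Consider the complexes obtained from the constant sheaves on closed orbits by applying functors $\pi_\alpha^*\pi_{\alpha*}$ repeatedly. Each is the direct image of the constant sheaf on a smooth projective $K$-variety, so its $S$-equivariant cohomology is free. Let $\mathcal M$ be the category that they generate under shifts, sums, and summands. By the decomposition theorem $\cI$ lies in $\mathcal M$. The theorem of Bezrukavnikov-Vilonen \cite[\S3]{BV} and Larson-Romanov \cite[\S1.3]{LR} states that $H_K^*(X,-)$ is fully faithful from $\mathcal M$ to graded $H_K^*(X)$-modules. This is the second assertion with $K$ in place of $S$. By the Leray-Hirsch theorem, $A$, $M$, and $\Hom_S^*(\cI,\cI)$ are obtained from their $K$-equivariant versions by tensoring with $R$ over $H_K^*({\rm pt})$. As $R$ is free of finite rank over this ring, the assertion for $S$ follows.
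\end{proof}

\section{Main results}
We begin with rational smoothness.

\begin{theorem}
We have $\deg_Y(x)\ge d$ for all $x\in Y^S$, and the following are equivalent:
\begin{itemize}
\item[(a)] $Y$ is rationally smooth;
\item[(b)] $\deg_Y(x)=d$ for all $x\in Y^S$;
\item[(c)] $q^{d-d_K}P_Y(q^{-1})=P_Y(q)$.
\end{itemize}
In particular, if $K$ and $G$ have the same rank, then Springer's condition at the closed orbits is sufficient for rational smoothness.
\end{theorem}

\begin{proof}
The representation $V_x$ has no zero weight. Applying (B2) to $Y_x$ and using the local product structure, we obtain
\begin{equation}\label{ineq}
d\le\sum_{S'}\dim_xY^{S'}\le\deg_Y(x).
\end{equation}

We prove (a)$\Rightarrow$(c)$\Rightarrow$(b) by averaging, in the spirit of \cite{C}. Let $E_V$ be the virtual Poincar\'e polynomial of a variety $V$, normalized so that $E_{\C}=q$. For $z\in\cO$, the component group of $K_z$ is represented by elements of the connected group $Z_K(S_z)$. It therefore acts trivially on $H^*(K/S_z)=H^*(K/K_z^\circ)$. Since $K_z^\circ$ is solvable, we get $E_\cO=E_K/E_{K_z^\circ}$. Summing over orbits gives $E_Y=E_ZP_Y$, where $Z$ is the flag variety of $K$. Thus (c) says that $q^dE_Y(q^{-1})=E_Y(q)$. This follows from (a) by purity and Poincar\'e duality.

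The points of $Y$ lying in no $Y^{S'}$ can be cut into finitely many pieces, each the product of a variety and a torus of dimension at least two. They contribute a multiple of $(q-1)^2$ to $E_Y$, so $E_Y'(1)=\sum_{S'}E'_{Y^{S'}}(1)$. Each connected component $V$ of $Y^{S'}$ satisfies $2E_V'(1)=\sum_{x\in V^S}\dim T_xV$. For smooth $V$ this follows from Poincar\'e duality. For $V=D_1\cup D_2$ we have $E_V=2(1+q)^2-(1+q)$, and both sides equal $14$. Hence
$$2E_Y'(1)=\sum_{x\in Y^S}\deg_Y(x).$$
If (c) holds, the left side is $d\,E_Y(1)=d\cdot\#Y^S$, and (b) follows from (\ref{ineq}).

Now assume (b). By (\ref{ineq}) each $Y^{S'}$ is smooth at its $S$-fixed points, and hence smooth, since its singular locus is projective and $S$-stable. Put
$$U_x=\bigoplus_{S'}T_x(Y^{S'}),\qquad c_x=e_x(Y)\eu(U_x).$$
Then $\dim U_x=d$, and $c_x$ is a nonzero element of $F$ of degree $0$.

We claim first that cap product with $[Y]$, which we denote by $\kappa:H_S^*(Y)\to H_*^S(Y)$, is bijective after localization at any prime $\fq$ of height one in $R$. If $\fq$ is generated by a character, let $S_\fq$ be the identity component of its kernel; otherwise let $S_\fq=S$. No character nontrivial on $S_\fq$ lies in $\fq$. After localizing at $\fq$, we may therefore identify the cohomology and homology of $Y$ with those of the smooth projective variety $Y^{S_\fq}$. By Poincar\'e duality there is a unique $f\in H^*_S(Y^{S_\fq})_\fq$ with $[Y]=f\cap[Y^{S_\fq}]$. Its restriction to a fixed point is
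$$f|_x=e_x(Y)\eu(T_xY^{S_\fq})=c_x\Big/\prod_{S'\ne S_\fq}\eu(T_xY^{S'}).$$
The denominator is a unit of $R_\fq$, so $c_x\in R_\fq$. As this holds for all $\fq$, we have $c_x\in R$, and so $c_x$ is a nonzero rational number. Thus every $f|_x$ is a unit of $R_\fq$. The ring $\bigoplus_{x}R_\fq$ is a finite extension of $H_S^*(Y^{S_\fq})_\fq$, so $f$ is a unit. This proves the claim.

The map $\iota$ and its Verdier dual give a factorization of $\kappa$ into $A$-linear maps
$$H_S^*(Y)\stackrel{\iota}{\longrightarrow}M\stackrel{\iota'}{\longrightarrow}H_*^S(Y).$$
The operator $\epsilon=\iota\kappa^{-1}\iota'$ on $M\otimes_RF$ is $A$-linear of degree $0$ and fixes $\iota(1)$. By the claim it preserves each $M_\fq$. Since $M$ is free, it is the intersection of the $M_\fq$, so $\epsilon$ preserves $M$. By the Lemma, $\epsilon$ comes from an endomorphism of $\cI$ of degree $0$. Up to a common shift, $\cI$ is a sum of pairwise nonisomorphic simple perverse sheaves, and this endomorphism is a scalar on each of them. The element $\iota(1)$ has a nonzero component in the cohomology of each summand, so all the scalars are $1$. Hence $\epsilon$ is the identity, and $\iota$ is bijective after localization at every $\fq$. We may therefore identify
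\begin{equation}\label{ring}
M=\bigcap_\fq H_S^*(Y^{S_\fq})_\fq\ \subset\ \bigoplus_{x\in Y^S}F.
\end{equation}
In particular $M$ is a commutative $A$-algebra with unit $\iota(1)$. Evaluation at this unit maps $\End_A(M)$ onto $M$. It is also injective, because $A\otimes_RF$ maps onto $\bigoplus_{x\in Y^S}F$. Applying the Lemma again, we find that composition with $\iota$ is a bijection
$$\Hom^*_S(\cI,\cI)\longrightarrow\Hom_S^*(\Q_Y,\cI)=M.$$
So the cone $\cC$ of $\iota:\Q_Y\to\cI$ satisfies $\Hom_S^*(\cC,\cI)=0$.

It remains to deduce that $\cC=0$. The cohomology sheaves of $\cC$ are ${\mathcal H}^0(\cI)/\Q_Y$ and the ${\mathcal H}^j(\cI)$ with $j>0$, so they lie in even degrees. Let $i$ be the inclusion of an orbit $\cO=Kz$ in $Y$. By Verdier duality the cohomology sheaves of $i^!\cI$ also lie in even degrees, and they are the duals of those of $i^*\cI$. If $\cL$ is a $K$-equivariant local system of rank one on $\cO$, then $H_K^*(\cO,\cL)$ is a summand of $H^*_{S_z}({\rm pt})$, so $H_S^*(\cO,\cL)$ lies in even degrees. It follows that $\Hom^*_S(i^*\cC,i^!\cI)$ lies in even degrees and is filtered by shifts of the spaces $H_S^*(\cO,\cL^\vee\otimes\cL')$, where $\cL$ and $\cL'$ run over the constituents of the cohomology sheaves of $i^*\cC$ and $i^!\cI$. If $i^*\cC\ne0$, any such $\cL$ also occurs in $i^*\cI$, and being self-dual it occurs in $i^!\cI$. Taking $\cL'=\cL$, we see that $\Hom^*_S(i^*\cC,i^!\cI)\ne0$. Finally, by parity, the long exact sequences of the filtration of $Y$ by orbits break into short ones. So $\Hom^*_S(i^*\cC,i^!\cI)$ is a subquotient of $\Hom^*_S(\cC,\cI)=0$. Therefore $\cC=0$, and (a) holds.
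\end{proof}

Next we turn to smoothness. If $S_1$ has codimension two in $S$ and $Y$ is rationally smooth, the components of $Y^{S_1}$ are orbit closures for semisimple pairs in which $K$ has rank at most two. There are only finitely many of these, and the singular ones play the role of forbidden patterns.

\begin{theorem}
The variety $Y$ is smooth if and only if $\deg_Y(x)=d$ for all $x\in Y^S$ and $Y^{S_1}$ is smooth for every subtorus $S_1$ of codimension two in $S$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem 1 and the smoothness of fixed point sets in smooth varieties. We prove sufficiency by induction on $\dim S$. By Theorem 1, $Y$ is rationally smooth, so we may assume that it is the closure of one orbit $\cO$. If $\dim S\le2$, then $Y$ is smooth by hypothesis or by (\ref{ineq}). Let $\dim S\ge3$. If $S_1$ is a nontrivial subtorus with centralizer $L$, the components of $Y^{S_1}$ satisfy the hypotheses for the derived group of $L$. This follows from (B1), Theorem 1, and the fact that the center of $L$ acts trivially on $X^{S_1}$. By induction,
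\begin{equation}\label{ind}
Y^{S_1}\mbox{ is smooth for every nontrivial subtorus }S_1\subset S.
\end{equation}
Keep the notation $U_x,c_x$ of the previous proof. Decomposing into weight spaces, we see from (\ref{ind}) that $T_x(Y^{S_1})=U_x^{S_1}$ for nontrivial $S_1$.

We show first that $Y$ is smooth at $x$ if $c_x=1$. We have $U_x=V_x\oplus U'$, where $U'=\bigoplus_{S'}T_x(Y_x^{S'})\subset N_x$. Let $p:Y_x\to U'$ be the restriction of an equivariant linear projection of $N_x$ onto $U'$. It is an immersion at $x$ on each $Y_x^{S'}$. By (B2), $x$ is then isolated in $p^{-1}(0)$. Since $x$ is attractive, $p^{-1}(0)=\{x\}$ and $p$ is finite. Both $Y_x$ and $U'$ have pure dimension $d-\dim V_x$, so $e_x(Y_x)=(\deg p)/\eu(U')$; that is, $\deg p=c_x$. If $c_x=1$, then $p$ is finite and birational onto a vector space, and so is an isomorphism.

We show next that $Y$ is smooth if it has a single smooth point $z$ with $r(z)\ge2$. Let $S_1$ be any subtorus of dimension at least two, and $W$ a component of $Y^{S_1}$. After inverting the characters nontrivial on $S_1$, write $[Y]=f\cap[Y^{S_1}]$. Restricting $f$ to the group $S_1$ and to a point $w\in W$ gives a rational function $\phi$ on the Lie algebra of $S_1$, independent of $w$. Put
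$$\nu=\prod_{S_2}\eu\bigl(T_w(Y^{S_2})/T_wW\bigr),$$
where $S_2$ runs over the subtori of codimension one in $S_1$ and the weights are taken for $S_1$. These subtori are nontrivial, so by (\ref{ind}) $\nu$ too is independent of $w$. Taking $w=x\in W^S$, we have $f|_x=c_x/\eu(U_x/U_x^{S_1})$, whence $\phi\nu=c_x$. If instead $w$ is a smooth point of $Y$, then $\phi=1/\eu(T_wY/T_wW)$, whence $\phi\nu=1$. Thus $c_x$ is constant on $W^S$, and it equals $1$ there if $W$ meets the smooth locus of $Y$.

Applying this to the subtori $S'$, we see from (\ref{ring}) that $(c_x)$ is an element of degree $0$ of $M=H_S^*(Y)$. As $Y$ is connected, $c_x$ is independent of $x$. Now let $z$ be a smooth point with $r(z)\ge2$. After moving $z$ by $K$ we have $S_z\subset S$, and taking $S_1=S_z$ shows that the common value of the $c_x$ is $1$. So $Y$ is smooth at all its $S$-fixed points, and hence everywhere.

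This settles the case $r(\cO)\ge2$. If $r(\cO)=0$, then $\theta_\cO=-1$, the conormal space to $\cO$ vanishes, and $Y=X$. Suppose that $z$ lies in an orbit of codimension one in $Y$ and that $r(z)\ge2$; again assume $S_z\subset S$. The slice $Y_z$ is a curve, irreducible because $Y$ is rationally smooth. It is thus fixed pointwise by a nontrivial subtorus $S_2$ of $S_z$. Near $z$ the smooth variety $Y^{S_2}$ is $V_z^{S_2}\times Y_z$. So $Y_z$ is smooth, $z$ is a smooth point of $Y$, and we are done.

Call an orbit {\sl thin} if $r=1$ on it and $r\le1$ on every orbit of codimension one in its closure. It remains to show that $\cO$ is not thin. Note that a thin orbit has no real simple root.

A complex ascent $\cO_0\mapsto\cO_0'$, along $\alpha$ say, preserves thinness. Indeed, suppose that $\mathcal D'$ is an orbit of codimension one in $\overline{\cO_0'}$ with $r({\mathcal D}')\ge2$. Then ${\mathcal D}'\ne\cO_0$, so $\pi_\alpha({\mathcal D}')$ lies in the boundary of $\pi_\alpha(\cO_0)$. Counting dimensions, we find that it has dimension $\dim\cO_0-1$ and that $\mathcal D'$ is dense in its preimage. Some orbit ${\mathcal D}\ne\cO_0$ in $\overline{\cO_0}$ maps onto $\pi_\alpha({\mathcal D}')$. It has codimension one in $\overline{\cO_0}$ and $r({\mathcal D})\ge r({\mathcal D}')\ge2$, so $\cO_0$ is not thin.

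Suppose now that $\cO$ is thin. Make complex ascents as long as possible, arriving at a thin orbit $\cO_1$. Then $\sigma=-\theta_{\cO_1}$ is an orthogonal reflection preserving the root system. If no simple root is imaginary, then $\sigma$ preserves the positive roots, and so permutes the simple roots, fixing none. This forces $G$ to have rank two, contrary to $\dim S\ge3$. So $\sigma=s_\beta$ for a simple root $\beta$. No simple root is real, so every other simple root is adjacent to $\beta$. Thus $G$ has type $A_3$, $B_3$, $C_3$, or $D_4$, and $\beta$ is the central node. Some $\alpha$ is joined to $\beta$ by a single bond. Then $\alpha+\theta_{\cO_1}\alpha=-\beta$, so $\fg_{-\beta}$ is spanned by a vector of the form $[v,\theta v]$, and $\beta$ is noncompact. Hence $\cO_1$ has codimension one in $X$, and the open orbit has involution $-1$, so that $\fg_\R$ is split. Since $\dim S\ge3$, it is ${\mathfrak{so}}(4,3)$, ${\mathfrak{sp}}(6,\R)$, or ${\mathfrak{so}}(4,4)$, and $S=T$.

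We claim that $\cO=\cO_1$. If not, the thin orbit preceding $\cO_1$ has involution $-s_{s_\alpha\beta}$ for some end node $\alpha$. If $\alpha$ and $\beta$ are joined by a double bond, then $s_\alpha\beta$ is orthogonal to $\beta$, so $\beta$ is real for this orbit. If they are joined by a single bond, this involution sends $\beta$ to $\alpha$. A complex ascent along $\beta$ then gives a thin orbit with involution $-s_\alpha$, for which any other end node is real. Both cases are impossible.

So $Y$ is a divisor which is a union of fibers of $\pi_\alpha$ for every end node $\alpha$. It is the divisor of a section of the line bundle attached to $m\omega$, where $m>0$ and $\omega$ is the fundamental weight of $\beta$. This section is a $K$-eigenvector, and in fact it is $K$-invariant. In the orthogonal cases this holds because $K$ is semisimple. In the symplectic case $K=GL(3,\C)$, and the section comes from the variety of isotropic planes in $\C^6$. A general such plane lies in a nondegenerate $\theta$-stable subspace of dimension four. The subgroup $GL(1,\C)$ of $K$ acting on the orthogonal complement fixes the plane pointwise, and no nontrivial character of $K$ is trivial on it. This gives the invariance.

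In all three cases $\omega$ is conjugate under the Weyl group to a root $\gamma$ of $K$. So at a suitable $x\in X^T$ the local equation of $Y$ is a polynomial of weight $\pm m\gamma$ in the root coordinates. It vanishes at $x$ and on every coordinate axis of weight other than $\pm\gamma$. The remaining axis lies in $Kx\subset Y$. Thus $\deg_Y(x)=\dim X>d$, a contradiction.
\end{proof}

We can now say exactly when the global form of Peterson's theorem holds.

\begin{corollary}
Let $\fg_\R$ be simple. There is a $K$-orbit closure which is rationally smooth but not smooth if and only if $\fg_\R$ is one of the following: ${\mathfrak{sl}}(n,\R)$ with $n\ge4$; ${\mathfrak{sp}}(2n,\R)$ with $n\ge2$; ${\mathfrak{so}}(p,q)$ with $p,q\ge2$ and not both even; the split form of $G_2$, $F_4$, or $E_6$; or a complex Lie algebra which is not simply laced.
\end{corollary}

\begin{proof}
Call a real form {\sl bad} if it has such an orbit closure. Let $L$ be a $\theta$-stable Levi factor of a $\theta$-stable parabolic subgroup $Q$. An orbit closure $Y_L$ for $L$ gives an orbit closure $K\times^{K\cap Q}Y_L$ in $X$ with the same singularities. Together with Theorem 2, this shows that $\fg_\R$ is bad if and only if the derived algebra of some $\theta$-stable Levi factor is bad and has $\dim S=2$.

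Among the semisimple algebras with $\dim S=2$, all orbit closures are smooth for the nonsimple ones, the compact ones, and ${\mathfrak{su}}(2,1)$, ${\mathfrak{so}}(4,1)$, ${\mathfrak{so}}(5,1)$, ${\mathfrak{sl}}(3,\C)$. (For the first three of these four algebras, every orbit closure other than $X$ and the closed orbits is the preimage of a line in a plane or of a smooth hyperplane section of a quadric.) Six algebras remain, and all are bad.

For ${\mathfrak{sp}}(4,\C)$ and complex $G_2$, all Schubert varieties are rationally smooth and some are singular \cite{BL}. For ${\mathfrak{sp}}(4,\R)={\mathfrak{so}}(3,2)$, the group $K$ fixes a point of the quadric threefold, and the tangent hyperplane section there is a cone over a conic. For ${\mathfrak{sl}}(4,\R)$ and ${\mathfrak{sl}}(5,\R)$, take the variety of planes on which the quadratic form is degenerate. In these three cases the singular points have local equation $ab=c^2$, so the preimage in $X$ is rationally smooth and singular.

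For split $G_2$, let $\alpha$ and $\beta$ be the short and long simple roots. Choose $x\in X^T$ at which $\alpha$ is compact and $\beta$ is not, and put $Y=\pi_\alpha^{-1}\pi_\alpha\pi_\beta^{-1}\pi_\beta(Kx)$. It has dimension $d_K+2=4$. The involutions of its orbits lie below $s_\alpha s_\beta s_\alpha$ in the Bruhat order, so the only noncompact roots that can contribute to a degree are $\alpha$, $\beta$, and $3\alpha+\beta$. At each fixed point at most two of these are noncompact, so $Y$ is rationally smooth by Theorem 1. The tangent space of the threefold $\pi_\alpha(Y)$ at $\pi_\alpha(x)$ contains $\fg_{-\beta}$ and is stable under the copy of $SL(2,\C)$ in $K$ attached to $\alpha$. It therefore has dimension at least four, and $Y$ is singular.

Each algebra in the statement has one of these six as the derived algebra of a $\theta$-stable Levi factor. This is clear for $G_2$ and for the complex algebras. The real forms of types $B$, $C$, and $F_4$ in the list have a noncompact long root, which lies in a factor ${\mathfrak{sp}}(4,\R)$. The remaining ones have a factor ${\mathfrak{sl}}(4,\R)$ or ${\mathfrak{sl}}(5,\R)$, visible in a Vogan diagram. Every other simple algebra is of one of the following kinds: compact; ${\mathfrak{sl}}(3,\R)$; simply laced of equal rank; simply laced with no noncompact imaginary root for $T$; or one of ${\mathfrak{sp}}(p,q)$, ${\mathfrak{so}}(2n,1)$, ${\mathfrak f}_{4(-20)}$, which have equal rank and only compact long roots. None of these has such a factor.
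\end{proof}

In the simply laced equal rank case the orbits can be listed explicitly.

\begin{theorem}
Suppose that $G$ is simply laced and has the same rank as $K$. Then the following conditions on a $K$-orbit are equivalent: it satisfies Springer's condition; its closure is rationally smooth; its closure is smooth; it is a derived functor orbit.
\end{theorem}

\begin{proof}
By Theorem 1 it suffices to show that an irreducible rationally smooth $Y$ is the closure of a derived functor orbit. Fix $x\in Y^T$, with its positive system. Compactness defines a ${\mathbb Z}/2$-grading of the root lattice. Let $\Gamma$ be the set of noncompact positive roots $\alpha$ with $\cO_{x,\alpha}\subset Y$, so that $d=d_K+\#\Gamma$.

Let $\Psi$ be the set of roots in a subspace spanned by at most three roots, with the induced positive system. It is the root system of the centralizer of a subtorus $S_1$, and the simple factors of this centralizer correspond to algebras ${\mathfrak{su}}(p,q)$ with $p+q\le4$. The component of $Y^{S_1}$ through $x$ is a rationally smooth orbit closure by (B1). By the theorem of \cite{M09} it is the closure of a derived functor orbit. Hence
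\begin{itemize}
\item[($*$)] $\Gamma\cap\Psi$ consists of all the noncompact positive roots in the span of some set of simple roots of $\Psi$.
\end{itemize}

We claim that if $\beta\in\Gamma$ and $\beta'<\beta$ is a noncompact positive root, then $\beta'\in\Gamma$. Write $\beta-\beta'=\gamma_1+\cdots+\gamma_k$ with the $\gamma_i$ positive roots and $k$ minimal, and normalize roots to have square length $2$. By minimality $(\gamma_i,\gamma_j)\ge0$, while $|\beta-\beta'|^2\le6$. So $k\le3$, and if $k=3$ the $\gamma_i$ are orthogonal. If $k\le2$, the claim follows from ($*$) applied to the span of $\beta'$ and the $\gamma_i$. If $k=3$, then by parity one of the $\gamma_i$, say $\gamma_1$, is compact. We have $(\beta,\gamma_1)=(\beta',\gamma_1)+2>0$, so $\beta-\gamma_1=\beta'+\gamma_2+\gamma_3$ is a noncompact positive root. Two applications of the case $k\le2$ finish the proof of the claim.

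Let $\mathfrak m$ be the sum of the root spaces for $\pm\Gamma$. By ($*$), every noncompact root in the span of three elements of $\Gamma$ lies in $\pm\Gamma$, so $[[{\mathfrak m},{\mathfrak m}],{\mathfrak m}]\subset{\mathfrak m}$. Thus ${\mathfrak l}={\mathfrak t}+[{\mathfrak m},{\mathfrak m}]+{\mathfrak m}$ is a subalgebra with ${\mathfrak l}\cap{\mathfrak p}={\mathfrak m}$. Let $I$ be the union of the supports of the roots in $\Gamma$, and let $\alpha\in I$ lie in the support of $\beta\in\Gamma$. If $\alpha$ is noncompact, then $\alpha\in\Gamma$ by the claim. Otherwise take a shortest path $\alpha=\alpha_0,\alpha_1,\ldots,\alpha_j$ in the support of $\beta$ ending at a noncompact simple root. By the claim both $\alpha_0+\cdots+\alpha_j$ and $\alpha_1+\cdots+\alpha_j$ lie in $\Gamma$. In either case $\fg_{\pm\alpha}\subset\mathfrak l$. So $\mathfrak l$ contains the Lie algebra of the standard Levi subgroup $L_I$, and $\Gamma$ is the set of all noncompact positive roots of $L_I$.

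Now let $S_1$ be the connected center of $L_I$. The component of $Y^{S_1}$ through $x$ is rationally smooth and contains every $T$-stable curve of $L_Ix$ through $x$. By Theorem 1 it is all of $L_Ix$. Hence $Y$ contains $KL_Ix$. This is the closure of a derived functor orbit, and its dimension is $d_K+\#\Gamma=d$. So $Y=KL_Ix$.
\end{proof}

Our criteria concern the orbit closure as a whole. Those of \cite{C} and \cite{H} also locate the rationally singular points in the cases that they cover. For a general real group this would require a degree at the orbits with no $S$-fixed point, and it would be interesting to find a closed formula for one.

\begin{thebibliography}{Br99}
\bibitem[A]{A} A. Arabia, Classes d'Euler \'equivariantes et points rationnellement lisses, Ann. Inst. Fourier {\bf 48} (1998), 861--912.
\bibitem[BV]{BV} R. Bezrukavnikov and K. Vilonen, Koszul duality for quasi-split real groups, Invent. Math. {\bf 226} (2021), 139--193.
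\bibitem[BL]{BL} S. Billey and V. Lakshmibai, {\sl Singular Loci of Schubert Varieties}, Progress in Math. {\bf 182}, Birkh\"auser, Boston, 2000.
\bibitem[Br97]{Br97} M. Brion, Equivariant Chow groups for torus actions, Transform. Groups {\bf 2} (1997), 225--267.
\bibitem[Br99]{Br99} M. Brion, Rational smoothness and fixed points of torus actions, Transform. Groups {\bf 4} (1999), 127--156.
\bibitem[C]{C} J. B. Carrell, The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties, Proc. Sympos. Pure Math. {\bf 56} (1994), 53--61.
\bibitem[CK]{CK} J. B. Carrell and J. Kuttler, Smooth points of $T$-stable varieties in $G/B$ and the Peterson map, Invent. Math. {\bf 151} (2003), 353--379.
\bibitem[F]{F} P. Fiebig, The multiplicity one case of Lusztig's conjecture, Duke Math. J. {\bf 153} (2010), 551--571.
\bibitem[H]{H} A. Hultman, Criteria for rational smoothness of some symmetric orbit closures, Adv. Math. {\bf 229} (2012), 183--200.
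\bibitem[Ku]{Ku} S. Kumar, The nil Hecke ring and singularity of Schubert varieties, Invent. Math. {\bf 123} (1996), 471--506.
\bibitem[LR]{LR} S. Larson and A. Romanov, A categorification of the Lusztig-Vogan module, arXiv:2203.09007.
\bibitem[LV]{LV} G. Lusztig and D. A. Vogan, Singularities of closures of $K$-orbits on flag manifolds, Invent. Math. {\bf 71} (1983), 365--379.
\bibitem[MS]{MS} J. G. M. Mars and T. A. Springer, Hecke algebra representations related to spherical varieties, Represent. Theory {\bf 2} (1998), 33--69.
\bibitem[M09]{M09} W. M. McGovern, Closures of $K$-orbits in the flag variety for $U(p,q)$, J. Algebra {\bf 322} (2009), 2709--2712; arXiv:0905.0127.
\bibitem[M11]{M11} W. M. McGovern, Closures of $K$-orbits in the flag variety for $SU^*(2n)$, Represent. Theory {\bf 15} (2011), 568--573.
\bibitem[M20]{M20} W. M. McGovern, Closures of $O_n$ orbits in the flag variety for $GL_n$, II, arXiv:2010.07114.
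\bibitem[M22]{M22} W. M. McGovern, Pattern avoidance and $K$-orbit closures, arXiv:2204.10259.
\bibitem[MT]{MT} W. M. McGovern and P. E. Trapa, Pattern avoidance and smoothness of closures for orbits of a symmetric subgroup in the flag variety, J. Algebra {\bf 322} (2009), 2713--2730.
\bibitem[RS]{RS} R. W. Richardson and T. A. Springer, The Bruhat order on symmetric varieties, Geom. Dedicata {\bf 35} (1990), 389--436.
\bibitem[Sp]{Sp} T. A. Springer, A combinatorial result on $K$-orbits on a flag manifold, in {\sl The Sophus Lie Memorial Conference (Oslo, 1992)}, Scand. Univ. Press, Oslo, 1994, 363--370.
\end{thebibliography}
\end{document}
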